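\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,stmaryrd}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\lib}{\llbracket}
\newcommand{\rib}{\rrbracket}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\title{Tensor Rank: Boolean Circuits, Groups and Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Explicit tensors of high rank are known to yield lower bounds for algebraic
circuits. We show that they also yield lower bounds for general
\emph{Boolean} circuits.

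Let $\omega$ be the exponent of matrix multiplication over a field $\F$, and
fix $d\ge3$. If the entries of a 0/1 tensor $T:[n]^d\to\F$ are computed from
their indices by a Boolean circuit of linear size, of any depth, then
$\rank(T)\le n^{\omega(d-1)/3+o(1)}$. Over $\mathbb{C}$ this is at most
$n^{3/2+o(1)}$ for $d=3$. Thus a bound of Strassen for Kronecker powers holds
for all tensors with linear-size circuits, and any tensor of rank
$n^{3/2+\epsilon}$ requires Boolean circuits of super-linear size.

We also address two questions of Alexeev, Forbes and Tsimerman on permutation
tensors. For every finite group $G$ and every field, the order-$d$ group
tensor has rank $O(|G|^{0.9d})$, and rank $O(|G|^{1.8})$ if $d=3$. This covers
the case they left open, that of non-abelian groups over small fields. In the
other direction, over every field there are order-3 permutation tensors of
rank $\Omega(n^{4/3})$, where their bound was $\Omega(n\lg n)$ over a fixed
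finite field.
\end{abstract}
\maketitle

\section{Introduction}

There are two ways to ask how hard a polynomial is. One can ask for the cost
of evaluating it, which is measured by algebraic circuits. One can also ask
for the cost of producing a given coefficient, which is measured by Boolean
circuits. The aim of algebraic complexity is to find polynomials for which
the first cost is large and the second is small.

\emph{Tensor rank} is a simple setting for this problem. An order-$d$ tensor
is a function $T:[n]^d\to\F$, and its rank is the least number of functions of
the form $v_1(i_1)\cdots v_d(i_d)$ that sum to it. For fixed $d$ the largest
possible rank is $\Theta(n^{d-1})$, even among 0/1 tensors. The entries of $T$
are the coefficients of the polynomial
\[
f_T=\sum_{i_1,\ldots,i_d}T(i_1,\ldots,i_d)\,X_{i_1,1}\cdots X_{i_d,d},
\]
and two theorems say that high rank makes $f_T$ costly to evaluate.

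\begin{thm*}[Strassen~\cite{strassen73}]
If $d=3$, every algebraic circuit for $f_T$ has size $\Omega(\rank(T))$.
\end{thm*}

\begin{thm*}[Raz~\cite{raz}]
If $d\to\infty$ with $d=O(\lg n/\lg\lg n)$, and
$\rank(T)\ge n^{(1-o(1))d}$, then $f_T$ has no algebraic formulas of
polynomial size.
\end{thm*}

These theorems led Alexeev, Forbes and Tsimerman~\cite{aft} to search for
\emph{explicit} tensors of high rank. They require that an entry be computable
at a cost polynomial in the length $d\lg n$ of its index. Many standard
examples have much more than this. The entries of the tensors for matrix
multiplication and polynomial multiplication, and of the Kronecker powers of a
fixed 0/1 tensor, have Boolean circuits of \emph{linear} size.

It is not evident that this should limit their rank. A linear-size circuit can
be wired as an expander, and can compute a tensor all of whose flattenings
have large rank. Nevertheless, we show that no tensor with linear-size
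circuits has rank near the maximum. So high rank forces the second cost up as
well as the first.

\section{Prior Work}

Alexeev, Forbes and Tsimerman~\cite{aft} constructed explicit tensors of odd
order $d$ with rank at least $2n^{\lfloor d/2\rfloor}+n-\Theta(d\lg n)$. For
border rank and $d=3$, Landsberg and Micha{\l}ek~\cite{lm} reached $2.02n$ and
Lovitz~\cite{lovitz} reached $3n-o(n)$. In November 2026 OpenAI~\cite{oai-geom}
introduced a geometric approach to the asymptotic spectrum of tensors. It
underlies manuscripts claiming a lower bound for matrix multiplication and a
proof that $\mathsf{VP}\ne\mathsf{VNP}$; see Bryant and Tupper~\cite{bt} for
an account, and~\cite{nw} for further circuit lower bounds.

Two kinds of limitation are well known. Efremenko, Garg, Oliveira and
Wigderson~\cite{egow} showed that rank methods cannot prove bounds beyond
$O_d(n^{\lfloor d/2\rfloor})$. This restricts a proof technique, and says
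nothing about the true rank of any tensor. Strassen~\cite{strassen88} showed
that an order-3 tensor of side $n$ that is a high Kronecker power has rank at
most $n^{2\omega/3+o(1)}$. Alman and Li~\cite{al} sharpened this slightly, and
Brand et al.~\cite{brand} extended it to higher order using the graph tensors
of~\cite{cvz}. These results do bound the true rank, but they use the product
structure of a power.

On the Boolean side, Valiant~\cite{valiant77} gave a decomposition of
linear-size circuits of logarithmic depth. Golovnev, Kulikov and
Williams~\cite{gkw} removed the restriction on depth for circuits with $m$
inputs and size below $3.9m$.

The paper~\cite{aft} also introduced permutation tensors, which for $d=3$ are
Latin squares. It showed that over a fixed finite field some have rank
$\Omega(n\lg n)$. For the permutation tensor $T_G^d$ of a group $G$ it proved
strong upper bounds when $G$ is abelian, and when the field has characteristic
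prime to $|G|$ and enough roots of unity. It gave no non-trivial bound for
general $G$ over small fields, and conjectured that strong bounds hold there
too.

\section{Our Results}

Throughout, $\omega$ is the exponent of matrix multiplication over the field
at hand. We have $\omega<2.376$ over every field~\cite{cw}, and
$\omega\le9/4$ over $\mathbb{C}$~\cite{oai-mm}. Our main result, proved in
Section~\ref{sect:circuits}, bounds rank in terms of Boolean circuit size.

\begin{thm*}[Theorem~\ref{thm:main}]
Fix a field and $\epsilon>0$. If a 0/1 tensor $T:[n]^d\to\F$ with $d\ge3$ is
computed by a Boolean circuit of size $s$, then
\[
\rank(T)\le n^{(\omega/3+\epsilon)(d-1)}\cdot
2^{O(s\lg d/(\lg s)^{1/7})}.
\]
\end{thm*}

For fixed $d$ the last factor is $n^{o(1)}$ whenever
$s=o(\lg n\,(\lg\lg n)^{1/7})$. The exponent $\omega(d-1)/3$ cannot be lowered
below $\lfloor d/2\rfloor$, as a reshaped identity matrix shows. Read in the
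other direction, the theorem is a Boolean companion to those of Strassen and
Raz.

\begin{thm*}[Corollary~\ref{cor:boolean}]
A 0/1 tensor $T:[n]^3\to\mathbb{C}$ of rank at least $n^{3/2+\epsilon}$,
viewed as a function of $m=3\lg n$ bits, requires Boolean circuits of size
$\Omega(m(\lg m)^{1/7})$.
\end{thm*}

The proof places the gates of the circuit on the vertices of a hypercube. Two
bundles of wires along the diagonals of a square are then replaced by a short
signed sum of networks that use only its sides. This is the classical
expansion of a crossing into ladders of exterior powers~\cite{moy,ckm}. The
numerical saving it gives, a factor of $H(1/4)\approx0.811$ in the exponent,
also appears in Hrube\v{s}'s bound for sums of squares~\cite{hrubes}. We
compound the saving over the dimensions of the cube, as in the theory of
metric type of Enflo~\cite{enflo} and of Bourgain, Milman and
Wolfson~\cite{bmw}. Every summand then has a sparse cut, and Strassen's
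argument~\cite{strassen88} applies to the pieces. The idea of measuring wires
by their length, while treating short sums as free, comes
from~\cite{oai-geom} as described in~\cite{bt,nw}. We use none of the
theorems of those three papers.

In Section~\ref{sect:perm} we turn to permutation tensors.

\begin{thm*}[Theorem~\ref{thm:latin} and Theorem~\ref{thm:group}]
Let $\F$ be any field. There are permutation tensors $T:[n]^3\to\F$ of rank
$\Omega(n^{4/3})$. For every finite group $G$ we have
$\rank(T_G^3)=O(|G|^{1.8})$, and $\rank(T_G^d)=O(|G|^{0.9d})$ for fixed $d$.
\end{thm*}

We do not construct explicit tensors of near-maximal rank, nor do we rule them
out. The main theorem says nothing about circuits of size $m\lg m$ or more.
The Latin squares above are obtained by counting, and our bound for groups
does not reach the $|G|^{d/2}$ that holds over $\mathbb{C}$.

\section{Definitions and Notation}

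We write $[n]=\{1,\ldots,n\}$ and $\lg=\log_2$. The indicator of a statement
$E$ is $\lib E\rib$, and $H$ is the binary entropy function when applied to a
number.

\begin{defn}
A \textbf{tensor} of order $d$ is a function
$T:X_1\times\cdots\times X_d\to\F$ on a product of finite sets. Its
\textbf{rank} is the least $r$ such that $T$ is a sum of $r$ functions of the
form $v_1(x_1)\cdots v_d(x_d)$. A \textbf{restriction} of $T$ is the result of
applying a linear map along each axis.
\end{defn}

Rank is sub-additive, is sub-multiplicative under Kronecker products, and does
not increase under restriction. We write $\langle a,b,c\rangle$ for the tensor
of multiplying an $a\times b$ matrix by a $b\times c$ matrix. The exponent
$\omega$ lies in $[2,3)$, and for every $\eta>0$,
\begin{equation}\label{eq:omega}
\rank\langle u,u,u\rangle=O(u^{\omega+\eta}).
\end{equation}

\begin{defn}
A \textbf{Boolean circuit} has arbitrary gates of fan-in at most two, with no
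restriction on fan-out or depth. Its \textbf{size} is its number of nodes,
counting one node for each input variable. For $n=2^b$ we identify $[n]$ with
$\{0,1\}^b$. A circuit \textbf{computes} a 0/1 tensor $T:[n]^d\to\F$ if it
computes $T$ as a function of $db$ bits.
\end{defn}

\begin{defn}
A \textbf{network} is a finite loopless multigraph with the following data.
Each edge $e$ has a finite label set $Y_e$. Each vertex $v$ has an argument
$x_v$, ranging over a finite set, and an $\F$-valued local function $g_v$ of
$x_v$ and the labels at $v$. The network computes the function
\[
(x_v)_v\ \longmapsto\ \sum_{y\in\prod_eY_e}\ \prod_v
g_v\bigl(x_v,(y_e)_{e\ni v}\bigr).
\]
An edge has \textbf{capacity} $c$ if its label set is $\{0,1\}^c$. Capacity
zero is allowed.
\end{defn}

We say that a network is a sum of others if they all have the same vertices
and arguments, and the functions they compute add up. The following changes
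preserve the computed function, and we make them freely.
\begin{itemize}
\item Parallel edges can be merged, and an edge can be split into parallel
edges, with capacities adding.
\item A label set can be enlarged, with the local functions vanishing on the
new labels.
\item An edge can be rerouted through a third vertex, whose local function is
multiplied by the indicator that the two new labels agree.
\end{itemize}

The next lemma is the standard link between networks and rank
(see~\cite{cvz}).

\begin{lem}\label{lem:triangles}
Let a network on the vertex set $[d]$ compute the order-$d$ tensor $T$.
Partition its edges into triangles and single edges. Give a triangle with
label sets of sizes $a,b,c$ the cost $\rank\langle a,b,c\rangle$, and give a
single edge $e$ the cost $|Y_e|$. Then $\rank(T)$ is at most the product of
the costs.
\end{lem}
\begin{proof}
Consider the tensor whose $i$-th index is a list of labels for the edges at
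$i$, and whose entries indicate that every edge has the same label at both
ends. It is the Kronecker product of a matrix multiplication tensor for each
triangle and an identity matrix for each single edge. Applying $g_i$ as a
linear map along the $i$-th axis, for each $i$, restricts it to $T$.
\end{proof}

\section{Tensors with Small Circuits}\label{sect:circuits}

\subsection{Shortening Wires}

We begin by moving wires from the diagonals of a square to its sides. The
following lemma is proved in Appendix~\ref{sect:uncrossing}. From now on,
$\lambda=\sqrt{13/8}$.

\begin{lem}[Uncrossing]\label{lem:square}
Let $v_1,v_2,v_3,v_4$ be distinct vertices of a network, with an edge $v_1v_3$
of capacity $c$ and an edge $v_2v_4$ of capacity $c'$. Then the network is a
sum of at most $(\min(c,c')+1)^3$ networks. In each of them these two edges
are replaced by edges $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$, whose capacities
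$c_1,\ldots,c_4$ satisfy
\begin{equation}\label{eq:square}
\sqrt{c_1^2+c_2^2+c_3^2+c_4^2}\ \le\ \lambda\sqrt{c^2+c'^2}+3.
\end{equation}
All other edges are unchanged.
\end{lem}

The capacities $c_i$ vary from one summand to another. Rerouting alone would
give \eqref{eq:square} with $\sqrt2$ in place of $\lambda$, and everything
below rests on the fact that $\lambda<\sqrt2$. Applying the lemma recursively
gives the next statement, which is proved in Appendix~\ref{sect:proofs}.

\begin{lem}\label{lem:cube}
Let $k$ be a power of two, $D=2^k$, and $c\ge1$. Consider a network on the
vertex set $\{0,1\}^k$ with one edge, of capacity at most $c$, between each
pair of vertices. It is a sum of $(cD)^{O(kD^2)}$ networks, in each of which
\begin{enumerate}
\item every edge joins two vertices that differ in exactly one coordinate, and
\item the total capacity is at most $\tfrac12D^2\,(c\,k^{6/7}+3k\lg k)$.
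\end{enumerate}
\end{lem}

Routing along shortest paths would use total capacity of order $D^2ck$. The
saving of $k^{1/7}$ lets us break a circuit into independent pieces. For
$P\subseteq[m]$, let $x_P$ be the list of variables $x_i$ with $i\in P$.

\begin{prop}\label{prop:decomp}
There is a constant $s_0$ such that the following holds over every field. Let
$f:\{0,1\}^m\to\{0,1\}$ have a circuit of size $s\ge s_0$, and let $j$ be an
integer with $1\le j\le(\lg s)/8$. Then $f$ is a sum of
$2^{O(js/(\lg s)^{1/7})}$ products
\[
f_1(x_{P_1})\,f_2(x_{P_2})\cdots f_{2^j}(x_{P_{2^j}})
\]
of $\F$-valued functions. In each product $P_1,\ldots,P_{2^j}$ is a partition
of $[m]$, which may depend on the product, and
\begin{equation}\label{eq:balance}
|P_i\cap I|\le2^{-j}\bigl(|I|+s^{1/4}\bigr)
\qquad\text{for every $i$ and every interval $I\subseteq[m]$.}
\end{equation}
\end{prop}
\begin{proof}
Let $k$ be the largest power of two with $k\le(\lg s)/4$, and let $D=2^k$.
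Then $k>(\lg s)/8\ge j$ and $D\le s^{1/4}$.

\underline{Placing the circuit:} The circuit has at most $2s$ wires. By
inserting identity gates we can make the fan-out at most two. There are then
at most $3s$ nodes, each meeting at most four wires. Label each wire by a bit.
Give each node the indicator that its outgoing wires carry the value
determined by its incoming wires, or by its variable. At the output node also
require this value to be $1$. The product of these indicators, summed over all
labelings, is $f(x)$.

List the nodes starting with $x_1,\ldots,x_m$, and deal them cyclically to the
$D$ vertices of $\{0,1\}^k$. Multiply the indicators at each vertex, and sum
over the labels of wires with both ends there. This gives a network computing
$f$, in which the argument of a vertex is the list of variables dealt to it.
Each vertex meets at most $4\lceil3s/D\rceil\le16s/D$ wires, and holds at most
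$\lceil|I|/D\rceil$ variables from any interval $I$.

\underline{Spreading the wires:} We use two-step routing, as
in~\cite{valiant82}. If $w_{uv}$ wires join $u$ and $v$, divide them into $D$
groups of size at most $w_{uv}/D+1$, indexed by the vertices. Reroute group
$z$ through $z$, leaving it alone if $z\in\{u,v\}$. The number of wires
joining $u$ and $z$ is now at most
\[
\sum_{v\ne u}\Bigl(\frac{w_{uv}}D+1\Bigr)+
\sum_{v\ne z}\Bigl(\frac{w_{zv}}D+1\Bigr)
\le\frac{32s}{D^2}+2D\le\frac{34s}{D^2}.
\]
Merge parallel wires and apply Lemma~\ref{lem:cube} with $c=34s/D^2$. This
writes $f$ as a sum of $2^{O(\sqrt s\lg^2s)}$ networks on the edges of the
cube. For $s_0$ large, each has total capacity at most $18s\,k^{6/7}$.

\underline{Cutting:} Consider one of these networks. Choose the $j$ coordinate
directions that carry the least capacity. Together they carry at most
$18js/k^{1/7}$. Removing the edges in these directions leaves $2^j$ subcubes
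with no edges between them. So for each fixed labeling of the removed edges,
the sum over the other labels factors into one function for each subcube.
Hence the network is a sum of at most $2^{18js/k^{1/7}}$ products. Adding over
the networks gives the stated number of products. Each subcube has $2^{-j}D$
vertices, so it holds at most $2^{-j}(|I|+D)$ variables from $I$. This is
\eqref{eq:balance}.
\end{proof}

\begin{rmk}
The circuit need not have any sparse cut, and $f$ may have matrix rank
$2^{\Omega(m)}$ across every balanced partition of its variables. This does
not conflict with the proposition, because different summands are cut in
different directions.
\end{rmk}

\subsection{Rank Upper Bounds}

It remains to bound the rank of one product. If all factors were evaluated at
the same axis, the other $d-1$ indices would have to be sent there, and we
would recover the trivial bound $n^{d-1}$. Following
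Strassen~\cite{strassen88}, we evaluate different factors at different axes,
so that the messages form triangles.

\begin{thm}\label{thm:main}
For every field $\F$ and $\epsilon>0$ there is a constant $C$ with the
following property. Let $d\ge3$ and $n=2^b\ge2$, and let $T:[n]^d\to\F$ be a
0/1 tensor computed by a Boolean circuit of size $s$. Then
\[
\rank(T)\le n^{(\omega/3+\epsilon)(d-1)}\cdot2^{Cs\lg d/(\lg s)^{1/7}}.
\]
\end{thm}
\begin{proof}
Implied constants depend only on $\F$ and $\epsilon$. Choose $\eta\in(0,1)$
with $(\omega+\eta)(1+\eta)/3\le\omega/3+\epsilon$, and let
$j=\lceil\lg(d/\eta)\rceil=O(\lg d)$.

If $s<s_0$ or $j>(\lg s)/8$, then $(\lg s)^{1/7}=O(\lg d)$. For large $C$ the
claimed bound is then at least $2^s\ge n^d$, and there is nothing to prove. So
we may apply Proposition~\ref{prop:decomp} to $T$, with the bits of each index
listed consecutively. Note that $d\le2^j\le s^{1/8}$.

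Consider one of the resulting products. Assign its $2^j$ factors to the axes
$1,\ldots,d$, with at most $\lceil2^j/d\rceil$ factors to each. By
\eqref{eq:balance}, the factors assigned to one axis together read at most
\[
\lceil2^j/d\rceil\,2^{-j}(b+s^{1/4})\ \le\
\beta:=\frac{(1+\eta)(b+s^{1/4})}{d}
\]
bits of any one index.

We compute the product by a network on $[d]$. For $p\ne q$ the edge $pq$
carries the bits of the $q$-th index read by the factors assigned to $p$, and
the bits of the $p$-th index read by the factors assigned to $q$. The local
function at $p$ is the product of its factors, times the indicator that the
bits it sends agree with its own index. Each edge has capacity at most
$2\beta$.

Each edge of the complete graph lies in $d-2$ triangles. Split it among them,
and pad each part to capacity $\lceil2\beta/(d-2)\rceil$. By
Lemma~\ref{lem:triangles} and \eqref{eq:omega}, the product has rank at most
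$2^R$, where
\begin{align*}
R&=\binom d3\Bigl((\omega+\eta)\frac{2\beta}{d-2}+O(1)\Bigr)
=\frac{\omega+\eta}{3}\,d(d-1)\beta+O(d^3)\\
&\le\Bigl(\frac\omega3+\epsilon\Bigr)(d-1)b+O(s^{3/8}).
\end{align*}
There are $2^{O(s\lg d/(\lg s)^{1/7})}$ products, and the theorem follows by
sub-additivity.
\end{proof}

\begin{cor}\label{cor:boolean}
Fix $\F$ and $\epsilon>0$. Let $T:[n]^d\to\F$ be a 0/1 tensor with $d\ge3$ and
$n=2^b\ge2$, and let $m=d\lg n$. If
$\rank(T)\ge n^{(\omega/3+\epsilon)(d-1)}$, then every Boolean circuit
computing $T$ has size $\Omega\bigl(m(\lg m)^{1/7}/\lg d\bigr)$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} with $\epsilon/2$ gives
$Cs\lg d/(\lg s)^{1/7}\ge\epsilon(d-1)b/2\ge\epsilon m/3$. Now use $s\ge m$.
\end{proof}

In particular, consider 0/1 tensors of rank $n^{(1-o(1))d}$, as in Raz's
theorem. They require Boolean circuits of super-linear size whenever
$\lg d=o((\lg\lg n)^{1/7})$. We do not know whether this holds throughout
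Raz's range of $d$.

\section{Permutation Tensors}\label{sect:perm}

We recall the following notions from~\cite{aft}.

\begin{defn}
A \textbf{permutation tensor} is a 0/1 tensor $T:[n]^d\to\F$ with exactly one
$1$ on every axis-parallel line. For a finite group $G$, the \textbf{group
tensor} is the permutation tensor
$T_G^d(g_1,\ldots,g_d)=\lib g_1\cdots g_d=1\rib$.
\end{defn}

\subsection{Permutation Tensors: Rank Lower Bounds}

A Latin square is described by $O(n^2\lg n)$ bits, so a direct count of
decompositions stops at rank $n\lg n$. We instead pack an arbitrary tensor of
side about $n^{2/3}$ into a Latin square, and count in that smaller format. We
use the following two theorems. The first is the case of equal parts in
Hilton's theorem on outline Latin squares.

\begin{thm*}[Hilton~\cite{hilton}]
Let $N:[a]^3\to\mathbb{Z}_{\ge0}$ have sum $p^2$ along every axis-parallel
line. Partition $[ap]$ into sets $B_1,\ldots,B_a$ of size $p$. Then some
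permutation tensor on $[ap]^3$ has exactly $N(i,j,k)$ ones in
$B_i\times B_j\times B_k$, for all $i,j,k$.
\end{thm*}

\begin{thm*}[R\'onyai, Babai and Ganapathy~\cite{rbg}]
Over any field, a sequence of $M$ polynomials of degree at most $3$ in $v$
variables has at most $\binom{3M+v}{v}$ patterns of zero and non-zero values.
\end{thm*}

\begin{thm}\label{thm:latin}
For every field $\F$ and every $n$ there is a permutation tensor
$T:[n]^3\to\F$ of rank $\Omega(n^{4/3})$, with an absolute implied constant.
\end{thm}
\begin{proof}
Assume $n\ge4$. Let $p$ be the largest integer with $4p^3\le n$, and put
$u=p^2$.

\underline{A dense tensor of high rank:} Suppose that every 0/1 tensor on
$[u]^3$ has rank at most $r$. The entries of a sum of $r$ rank-one tensors are
$M=u^3$ cubic polynomials in $v=3ur$ variables, and they attain all $2^M$
zero patterns. If $v\le M/10$, then
$\binom{3M+v}{v}\le(31e)^{M/10}<2^M$, which is impossible. So some 0/1 tensor
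$S$ on $[u]^3$ has rank greater than $u^2/30$.

\underline{Packing it into a Latin square:} Define $N$ on
$([u]\times\{0,1\})^3$ by
\[
N\bigl((i,\alpha),(j,\beta),(k,\gamma)\bigr)=
\begin{cases}
S(i,j,k)&\text{if $\alpha+\beta+\gamma$ is even,}\\
1-S(i,j,k)&\text{otherwise.}
\end{cases}
\]
Every line of $N$ sums to $u=p^2$. Hilton's theorem gives a permutation tensor
$T'$ of side $2p^3$ whose block sums are $N$. Taking block sums is a
restriction, and $S$ is a sub-tensor of $N$. Hence $\rank(T')>p^4/30$.

Finally, a Latin square of order at most $n/2$ is a subsquare of a Latin
square of order $n$~\cite{evans}. So $T'$ is a sub-tensor of a permutation
tensor of side $n$, and $p^4=\Omega(n^{4/3})$.
\end{proof}

\subsection{Permutation Tensors: Rank Upper Bounds}

We do not assume that multiplication in $G$ has small circuits. A single
subgroup will take the place of Proposition~\ref{prop:decomp}. We pass cosets
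along a path and subgroup elements along a star, and together these form many
triangles. No representation theory is used, so the characteristic plays no
role.

\begin{lem}\label{lem:subgroup}
Let $K$ be a subgroup of $G$ of order $h$ and index $q$, and let $d\ge3$.
\begin{enumerate}
\item $\rank(T_G^d)\le q^{d-1}\rank(T_K^d)$.
\item Let $u=\min(h,q)$. For every $\eta>0$,
\[
\rank(T_G^d)=O\bigl(|G|^{d-1}\,
u^{-(3-\omega-\eta)\lfloor(d-1)/2\rfloor}\bigr),
\]
where the implied constant depends only on $\F$, $d$ and $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be a set of representatives for the cosets $Kz$, and put $t_0=t_d=1$.
Given $g_1,\ldots,g_d\in G$ and $t_1,\ldots,t_{d-1}\in Z$, write
$a_i=t_{i-1}g_it_i^{-1}$, so that $a_1\cdots a_d=g_1\cdots g_d$. Working down
from $i=d$, we see that exactly one choice of $t_1,\ldots,t_{d-1}$ puts
$a_2,\ldots,a_d$ in $K$. Therefore
\begin{equation}\label{eq:cosets}
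T_G^d(g_1,\ldots,g_d)=\sum_{t_1,\ldots,t_{d-1}\in Z}
\lib a_2,\ldots,a_d\in K\rib\cdot\lib a_1\cdots a_d=1\rib.
\end{equation}

\underline{(1):} A summand of \eqref{eq:cosets} vanishes unless $a_1\in K$ as
well. For fixed $t_1,\ldots,t_{d-1}$, each $a_i$ depends only on $g_i$. So each
of the $q^{d-1}$ summands is a restriction of $T_K^d$.

\underline{(2):} Form a network on $[d]$. For $1\le i<d$ it has an edge from
$i$ to $i+1$ labeled by $t_i\in Z$. For $2\le i\le d$ it has an edge from $1$
to $i$ labeled by $y_i\in K$. The local function at $i\ge2$ is
$\lib t_{i-1}g_it_i^{-1}=y_i\rib$, and the one at $1$ is
$\lib g_1t_1^{-1}y_2\cdots y_d=1\rib$. By \eqref{eq:cosets} the network
computes $T_G^d$.

The sizes of all the label sets multiply to $|G|^{d-1}$. For
$1\le i\le\lfloor(d-1)/2\rfloor$, the triangles on $\{1,2i,2i+1\}$ are
edge-disjoint, and their label sets have sizes $h,h,q$. Cutting matrices into
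$u\times u$ blocks gives
\[
\rank\langle h,h,q\rangle
\le\lceil h/u\rceil^2\lceil q/u\rceil\rank\langle u,u,u\rangle
=O\bigl(h^2q\cdot u^{-(3-\omega-\eta)}\bigr).
\]
Now apply Lemma~\ref{lem:triangles}.
\end{proof}

To find a subgroup of suitable size we use the following consequence of the
classification of finite simple groups.

\begin{thm*}[Lev~\cite{lev}]
A non-trivial finite group $G$ that is not of prime order has a proper
subgroup of order at least $\sqrt{|G|}$.
\end{thm*}

\begin{thm}\label{thm:group}
Fix a field $\F$, an order $d\ge3$ and $\epsilon>0$. For all finite groups
$G$,
\[
\rank(T_G^d)=O\bigl(|G|^{\,d-1-(1-\omega/3)\lfloor(d-1)/2\rfloor+\epsilon}
\bigr).
\]
In particular, $\rank(T_G^3)=O(|G|^{1.8})$ and
$\rank(T_G^d)=O(|G|^{0.9d})$.
\end{thm}
\begin{proof}
Assume $|G|>1$. Among the subgroups of order greater than $|G|^{2/3}$, let $L$
be a smallest one.

\underline{$|L|$ is not prime:} By Lev's theorem and the choice of $L$, there
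is a subgroup $K$ with $|G|^{1/3}<|K|\le|G|^{2/3}$. Its order and its index are
both at least $|G|^{1/3}$. The bound follows from
Lemma~\ref{lem:subgroup}(2) with $\eta$ small.

\underline{$|L|$ is prime:} Then $L$ is cyclic, so
$\rank(T_L^d)=O(|L|\lg^{d-1}|L|)$ over every field
by~\cite[Section~6.2]{aft}. The index $q$ of $L$ is less than $|G|^{1/3}$, and
Lemma~\ref{lem:subgroup}(1) gives
\[
\rank(T_G^d)=O\bigl(q^{d-2}|G|\lg^{d-1}|G|\bigr)
=O\bigl(|G|^{(d+1)/3+\epsilon}\bigr).
\]
Since $d\ge3$ and $\omega\ge2$, we have
$(d+1)/3\le\frac56(d-1)\le d-1-(1-\omega/3)\lfloor(d-1)/2\rfloor$, so this
suffices.

The last two claims follow from $1-\omega/3>1/5$.
\end{proof}

\appendix

\section{Uncrossing}\label{sect:uncrossing}

We first prove the form of the ladder expansion~\cite{moy,ckm} that we need.
Work in the exterior algebra over $\mathbb{Z}$ on generators
$x_1,\ldots,x_M,y_1,\ldots,y_M$. For $S\subseteq[M]$, let $x_S$ and $y_S$ be
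the products of the corresponding generators in increasing order of index.
Define $\mu(P,Q;S)\in\{0,\pm1\}$ by $x_Px_Q=\sum_S\mu(P,Q;S)\,x_S$. It is
non-zero exactly when $S$ is the disjoint union of $P$ and $Q$. Since all the
generators anticommute, the ordered product over $S$ expands as
\begin{equation}\label{eq:coproduct}
\prod_{i\in S}(x_i\pm y_i)=\sum_{P,Q}(\pm1)^{|Q|}\mu(P,Q;S)\,x_Py_Q.
\end{equation}

\begin{lem}\label{lem:crossing}
For all $A_1,A_2,A_3,A_4\subseteq[M]$,
\begin{multline}\label{eq:crossing}
\lib A_1=A_3\rib\cdot\lib A_2=A_4\rib
=\sum_{\substack{p,q,r\ge0\\p+q+r\le M}}(-1)^{pq+qr+rp}\\
\times\sum_{\substack{|P|=p,\ |Q|=q,\ |R|=r\\|S|=p+q+r}}
\mu(A_1,P;S)\,\mu(P,Q;A_2)\,\mu(R,Q;A_3)\,\mu(A_4,R;S).
\end{multline}
\end{lem}
\begin{proof}
A non-zero term on the right has $|A_1|=q+r=|A_3|$ and $|A_2|=p+q$. So both
sides vanish unless $|A_1|=|A_3|$, which we now assume.

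Define algebra automorphisms $\phi$ and $\psi$ by
\[
\phi(x_i)=x_i,\quad\phi(y_i)=x_i+y_i,\qquad
\psi(x_i)=x_i-y_i,\quad\psi(y_i)=y_i.
\]
We compute the coefficient $\kappa$ of $x_{A_4}y_{A_3}$ in
$\psi(\phi(x_{A_1}y_{A_2}))$ in two ways.

First, $\psi\circ\phi$ sends $x_i$ to $x_i-y_i$ and $y_i$ to $x_i$. The image
is therefore $\bigl(\prod_{i\in A_1}(x_i-y_i)\bigr)x_{A_2}$. Its part of degree
$|A_3|=|A_1|$ in the $y$'s is $(-1)^{|A_1|}y_{A_1}x_{A_2}$. Hence
\[
\kappa=(-1)^{|A_1|(|A_2|+1)}\,\lib A_1=A_3\rib\cdot\lib A_2=A_4\rib.
\]
Second, \eqref{eq:coproduct} gives
\begin{align*}
\phi(x_{A_1}y_{A_2})&=\sum_{P,Q,S}\mu(P,Q;A_2)\,\mu(A_1,P;S)\,x_Sy_Q,\\
\psi(x_Sy_Q)&=\sum_{B,R,B'}(-1)^{|R|}\mu(B,R;S)\,\mu(R,Q;B')\,x_By_{B'}.
\end{align*}
So $\kappa$ is the sum over all $P,Q,R,S$ of $(-1)^{|R|}$ times the product of
the four coefficients in \eqref{eq:crossing}. Write $p,q,r$ for the sizes of
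$P,Q,R$. In a non-zero term $|A_1|=|S|-p$ and $|A_3|=q+r$, which forces
$|S|=p+q+r$. The lemma follows on comparing the two expressions, since
\[
r+(q+r)(p+q+1)\equiv pq+qr+rp\pmod2.\qedhere
\]
\end{proof}

The identity holds over $\mathbb{Z}$, and so over every field. For $M=2$ and
singletons $A_i$ it says that the swap on $\F^2\otimes\F^2$ is the identity
minus a map of rank one.

\begin{proof}[Proof of Lemma~\ref{lem:square}]
By symmetry assume $c\ge c'$. Put $M=c'$ and $\delta=c-M$. Split the edge
$v_1v_3$ into edges of capacities $M$, $\lceil\delta/2\rceil$ and
$\lfloor\delta/2\rfloor$. Reroute the second through $v_2$ and the third
through $v_4$.

Two diagonals of capacity $M$ remain, and we identify their labels with
subsets of $[M]$. Give the end at $v_i$ its own label $A_i$, and insert the
factor $\lib A_1=A_3\rib\cdot\lib A_2=A_4\rib$ into the sum defining the
network. Substitute \eqref{eq:crossing} for this factor. There is one summand
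for each triple $(p,q,r)$, and so at most $(M+1)^3$ in all.

Fix a triple. Multiply the local function at $v_i$ by the coefficient $\mu$
that contains $A_i$, and sum over $A_i$. Absorb the sign at $v_1$. The summand
is now a network in which $P,Q,R,S$ label edges $v_1v_2$, $v_2v_3$, $v_3v_4$,
$v_4v_1$ respectively. Their label sets have sizes
\[
\binom Mp,\qquad\binom Mq,\qquad\binom Mr,\qquad\binom M{M-p-q-r}.
\]
Write these sizes as $2^{h_1},\ldots,2^{h_4}$, so that $0\le h_i\le M$. The
four lower arguments sum to $M$. By the bound $\binom Mi\le2^{MH(i/M)}$ and the
concavity of $H$,
\[
h_1+h_2+h_3+h_4\le4H(1/4)\,M=(8-3\lg3)\,M\le\tfrac{13}4M.
\]
This also holds for $M=0$. It follows that $\sum_ih_i^2\le\frac{13}4M^2$, and
\[
\sum_{i=1}^4\Bigl(h_i+\frac\delta2\Bigr)^2
\le\tfrac{13}4M^2+\tfrac{13}4M\delta+\delta^2
\le\tfrac{13}8\bigl((M+\delta)^2+M^2\bigr)=\lambda^2(c^2+c'^2).
\]
Pad the four new edges to capacities $\lceil h_i\rceil$, and merge them with
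the rerouted edges. The resulting capacities satisfy
$c_i\le h_i+\delta/2+3/2$. The triangle inequality in $\mathbb{R}^4$ now gives
\eqref{eq:square}.
\end{proof}

\section{Proofs for Section~\ref{sect:circuits}}\label{sect:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Identify $\{0,1\}^k$ with $\F_2^k$, and let $k=2^\ell$. For a non-zero vector
$a$, a \emph{class in direction $a$} is a set of $D/2$ edges, one joining each
pair $\{v,v+a\}$. The \emph{norm} $\|\mathcal{C}\|$ of a class $\mathcal{C}$ is
the root mean square of its capacities. The given network has one class in
each direction, and each has norm at most $c$.

\underline{Splitting a class:} Let $\mathcal{C}$ have direction $a=a'+a''$,
where $a'$ and $a''$ are non-zero and have disjoint supports. The vertices fall
into $D/4$ squares $(v,\,v+a',\,v+a,\,v+a'')$, whose diagonals are the edges of
$\mathcal{C}$. Apply Lemma~\ref{lem:square} to each square in turn. In every
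resulting summand, $\mathcal{C}$ is replaced by classes $\mathcal{C}'$ and
$\mathcal{C}''$ in directions $a'$ and $a''$. Take the Euclidean norm of
\eqref{eq:square} over the squares and divide by $\sqrt{D/2}$. This gives
\begin{equation}\label{eq:class}
\sqrt{\|\mathcal{C}'\|^2+\|\mathcal{C}''\|^2}\le\lambda\|\mathcal{C}\|+3.
\end{equation}

\underline{The recursion:} We perform $\ell$ rounds, treating each summand
separately and never merging classes. After round $t$, the direction of every
class is supported in one of the $2^t$ consecutive blocks of $k/2^t$
coordinates. In round $t+1$ we split each class according to the two halves of
its block. If its direction lies in one half already, we leave the class
alone. Then \eqref{eq:class} still holds with $\mathcal{C}'=\mathcal{C}$ and
$\|\mathcal{C}''\|=0$. After round $\ell$ every direction is a coordinate
vector, which proves (1).

\underline{The capacities:} Fix one final summand and one original class. After
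round $t$ this class has at most $2^t$ descendants. Let $E_t$ be the square
root of the sum of their squared norms. Then $E_0\le c$, and \eqref{eq:class}
with the triangle inequality gives $E_{t+1}\le\lambda E_t+3\cdot2^{t/2}$. Since
$\lambda\le\sqrt2$, induction yields
\begin{equation}\label{eq:energy}
E_t\le\lambda^tc+3t\,2^{t/2}.
\end{equation}
Now $\lambda^{14}=(13/8)^7<32$, so $\lambda^\ell\le k^{5/14}$. The capacities in
a class sum to at most $D/2$ times its norm. By Cauchy--Schwarz, the at most
$k$ final descendants have total capacity at most
\[
\frac D2\sqrt k\,E_\ell\le\frac D2\bigl(c\,k^{6/7}+3k\lg k\bigr).
\]
Summing over the $D-1$ original classes proves (2).

\underline{The number of summands:} Each original class and its descendants are
split at most $k-1$ times in all. So any final summand arises from at most
$kD^2/4$ applications of Lemma~\ref{lem:square}. Every capacity along the way
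is at most $\sqrt D\,E_t$ for some original class and some $t$, and this is
$(cD)^{O(1)}$ by \eqref{eq:energy}. Each application therefore has
$(cD)^{O(1)}$ outcomes, and there are $(cD)^{O(kD^2)}$ summands.
\end{proof}

\end{document}
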